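# Uniqueness of helicity without generic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enciso, Peralta-Salas and Torres de Lizaur proved that every regular integral invariant of exact divergence-free $C^1$ vector fields on a closed 3-manifold is a function of the helicity. Their proof rests on the transitivity of $C^1$-generic incompressible flows. We give a short, self-contained proof that uses two explicit perturbations instead. With one further argument, the method gives the theorem in every class $C^k$, including the cases $k=2,3$ left open by Khesin, Peralta-Salas and Yang.

## 1. Introduction

Let $M$ be a closed, connected, oriented Riemannian 3-manifold with volume form $\mu$. A vector field $w$ is *exact* if the 2-form $\omega=\iota_w\mu$ is exact. Let $\mathfrak X^k$ be the space of exact $C^k$ fields with the $C^k$ topology. The *helicity* is the continuous quadratic form
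$$\mathcal H(w)=\int_M w\cdot\operatorname{curl}^{-1}w\;\mu=\int_M\alpha\wedge d\alpha,\qquad d\alpha=\omega .$$

Following [EPT], a $C^1$ functional $\mathcal I:\mathfrak X^k\to\mathbb R$ is a *regular integral invariant* if

1. $\mathcal I(\Phi_*w)=\mathcal I(w)$ for every smooth diffeomorphism $\Phi$ preserving $\mu$;
2. $D\mathcal I_w(u)=\int_M K(w)\cdot u\;\mu$ for some continuous map $K:\mathfrak X^k\to\mathfrak X^k$.

**Theorem 1** ([EPT]). *If $\mathcal I$ is a regular integral invariant on $\mathfrak X^1$, then $\mathcal I=f\circ\mathcal H$ for some $C^1$ function $f:\mathbb R\to\mathbb R$.*

**Theorem 2.** *The same holds on $\mathfrak X^k$ for every $2\le k\le\infty$.*

### Previous work

The uniqueness of helicity was conjectured by Arnold and Khesin [AK, §I.9]. Kudryavtseva [K] proved a version for nowhere vanishing exact 2-forms and functionals invariant under all diffeomorphisms isotopic to the identity.

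Both [K] and [EPT] use Bessa's theorem [B] that a $C^1$-generic incompressible flow is transitive, and both return to its proof to check that exactness can be preserved. Bessa's theorem in turn builds on the Bonatti–Crovisier connecting lemma for pseudo-orbits [BC]. I know of no earlier proof of Theorem 1 that avoids this machinery.

Khesin, Peralta-Salas and Yang [KPY] proved Theorem 2 for $k\ge4$, using normal forms, the Poincaré–Birkhoff theorem and a division lemma. They note that their result does not imply Theorem 1, and they leave $k=2,3$ open.

### What is new

The main contribution is the proof of Theorem 1 in §§2–5. Beyond calculus on manifolds, it uses only the flow box theorem, Sard's theorem and mollification. It needs no closing lemma, connecting lemma, transitivity theorem or spectral theory.

As in [K, EPT], the aim is to show that $B(w)=\operatorname{curl}K(w)$ is a constant multiple of $w$. We do this in two new steps.

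* **Twisting (§3).** If $B(w)$ were not parallel to $w$, a slight twist around a long orbit segment would make a bounded determinant grow linearly.
* **Squeezing (§4).** It follows that $\mathcal I$ is invariant under all isotopies acting on 2-forms, whether or not they preserve volume. After pulling back by a map that nearly flattens part of a flow box, we can join two given orbits in the box by an arbitrarily small perturbation. This forces the factor of proportionality to be locally constant.

Theorem 2, which to my knowledge is new for $k=2,3$, is proved in §6. That section is not needed for Theorem 1.

Some ingredients have precedents, although all are proved here. Lemma 3 is essentially in [K]. Lemma 4 is an explicit perturbation in the spirit of Franks' lemma [F]; see [CCT] for a version for conservative flows. The paths in §5 follow an idea of [KPY].

## 2. The derivative is equivariant

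We identify a field $w$ with the 2-form $\omega=\iota_w\mu$, and we write $\|\cdot\|$ for the supremum norm. Unless stated otherwise, $w$ and $\omega$ are **smooth and exact**. We return to $C^1$ fields at the end of §5.

Put $B(w)=\operatorname{curl}K(w)$ and $\beta(\omega)=\iota_{B(w)}\mu$. The map $B$ is continuous from $\mathfrak X^1$ to the space of continuous fields with the supremum norm. Integration by parts gives
$$D\mathcal I_\omega(d\alpha)=\int_M\alpha\wedge\beta(\omega)\qquad\text{for every smooth 1-form }\alpha. \tag{1}$$

**Lemma 3.** *Let $g$ be an orientation-preserving diffeomorphism such that $\mathcal I(g^*\omega)=\mathcal I(\omega)$ for all $\omega$. Then $\beta(g^*\omega)=g^*\beta(\omega)$. In particular, the flow of $w$ preserves $B(w)$.*

*Proof.* Differentiating $\mathcal I(g^*(\omega+t\,d\alpha))=\mathcal I(\omega+t\,d\alpha)$ at $t=0$ gives
$$\int g^*\alpha\wedge\beta(g^*\omega)=\int\alpha\wedge\beta(\omega)=\int g^*\alpha\wedge g^*\beta(\omega).$$
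Since $\alpha$ is arbitrary, the first claim follows. The second holds because the flow of $w$ preserves both $\mu$ and $\omega$. ∎

Thus $B(w)$, although only continuous on $M$, is smooth along each orbit of $w$. Like $w$ itself, it solves the linearized equation
$$\dot\xi=\nabla_\xi w, \tag{2}$$
where the dot is the covariant derivative along the orbit.

## 3. Twisting: $B(w)$ is parallel to $w$

**Lemma 4.** *For each $w$ there is a constant $C$ with the following property. For every nonconstant orbit segment $\Gamma$ of $w$ of finite duration, there is a smooth exact field $v$ with $\|v\|_{C^1}\le C$ such that, at all points of $\Gamma$,*
$$v=0\qquad\text{and}\qquad\nabla_\xi v=w\times\xi\quad\text{for all }\xi .$$

*Proof.* The set $\Gamma$ is an embedded arc or circle. If it is an arc, prolong it slightly at both ends. Let $Q$ be half the squared distance to the resulting curve. On a small neighbourhood $U$ of $\Gamma$, the function $Q$ is smooth and $|\nabla Q|^2=2Q$. At its zeros in $U$, the Hessian $\nabla^2Q$ is the orthogonal projection onto $w^\perp$.

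Fix, independently of $\Gamma$, a function $\psi\in C_c^\infty(-1,1)$ with $\psi(s)=s$ near $0$. Choose $\rho\in C_c^\infty(U)$ with $0\le\rho\le1$ and $\rho=1$ near $\Gamma$. For small $r>0$ put
$$h=\rho\,r^2\psi(Q/r^2),\qquad v=-\operatorname{curl}(hw)=w\times\nabla h-h\operatorname{curl}w .$$
Near $\Gamma$ we have $h=Q$, which gives the two required identities.

On the support of $h$ we have $Q\le r^2$ and $|\nabla Q|^2\le2r^2$. As $r\to0$ with $\Gamma$ fixed, it follows that $h=O(r^2)$, $\nabla h=O(r)$ and
$$\nabla^2h=\rho\,\psi'(Q/r^2)\,\nabla^2Q+\rho\,\psi''(Q/r^2)\,\frac{\nabla Q\otimes\nabla Q}{r^2}+O(r).$$
Hence
$$\limsup_{r\to0}\big(\|v\|+\|\nabla v\|\big)\le\|w\|\,\big(\|\psi'\|+2\|\psi''\|\big).$$
The right side does not depend on $\Gamma$, and any larger constant will serve as $C$. ∎

For such a field $v$ and any $\delta>0$, put
$$b=B(w),\qquad\tilde b=B(w+\delta v),\qquad n=w\times b,\qquad\tilde n=w\times\tilde b .$$
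The curve $\Gamma$ is an orbit segment of both $w$ and $w+\delta v$, with the same parametrization. Write $A\xi=\nabla_\xi w$. Applying (2) to these two fields gives, along $\Gamma$,
$$\dot w=Aw,\qquad\dot b=Ab,\qquad\dot{\tilde b}=A\tilde b+\delta\,w\times\tilde b .$$
Since $\operatorname{tr}A=\operatorname{div}w=0$, we obtain
$$\frac d{dt}\,\mu(w,b,\tilde b)=\delta\,\mu(w,b,w\times\tilde b)=\delta\;n\cdot\tilde n . \tag{3}$$

**Proposition 5.** *For every $w$ we have $w\times B(w)=0$.*

*Proof.* Suppose not. Then the mean $m$ of $|n|^2$ over $M$ is positive. By continuity of $B$, fix $\delta>0$ such that
$$\|w\times B(w+u)-n\|^2\le m/2\qquad\text{for all exact }u\text{ with }\|u\|_{C^1}\le C\delta .$$

Let $T>0$. The flow $\phi_t$ of $w$ preserves volume, so the function $p\mapsto\int_0^T|n(\phi_tp)|^2\,dt$ has mean $mT$. Choose $p$ where its value is at least $mT$. Then $w(p)\neq0$, and we apply Lemma 4 to $\Gamma=\{\phi_tp:0\le t\le T\}$.

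By the choice of $\delta$, we have $|n-\tilde n|^2\le m/2$. Since $b\cdot n=0$, this gives
$$|\mu(w,b,\tilde b)|=|b\cdot(n-\tilde n)|\le\|b\|\sqrt m .$$
It also gives
$$2\,n\cdot\tilde n\ge|n|^2-|n-\tilde n|^2\ge|n|^2-m/2 .$$
Integrating (3) over $[0,T]$ now yields
$$2\|b\|\sqrt m\ \ge\ \delta mT/4 .$$
As $\delta$ does not depend on $T$, this fails for large $T$. ∎

## 4. Squeezing: the factor is locally constant

By Proposition 5, on the open set $\{\omega\ne0\}$ we have $\beta(\omega)=c_\omega\,\omega$ for a continuous function $c_\omega$. This function has three properties.

**(a)** *It is constant along orbits.* Indeed, the flow preserves both $w$ and $B(w)$.

**(b)** *For fixed $p$, the value $c_\omega(p)$ is continuous in $\omega$ as long as $\omega(p)\neq0$.* This follows from the continuity of $B$.

**(c)** *If $g$ is any diffeomorphism smoothly isotopic to the identity, then $c_{g^*\omega}=c_\omega\circ g$.*

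To prove (c), let $g_t$ be the isotopy and put $\omega_t=g_t^*\omega$. By Cartan's formula, $\dot\omega_t=d\,\iota_{Y_t}\omega_t$ for a smooth vector field $Y_t$. By (1),
$$\frac d{dt}\mathcal I(\omega_t)=\int_M\iota_{Y_t}\omega_t\wedge\beta(\omega_t).$$
The integrand vanishes at the zeros of $\omega_t$. Elsewhere it is a multiple of $\iota_{Y_t}\omega_t\wedge\omega_t=\frac12\iota_{Y_t}(\omega_t\wedge\omega_t)=0$. Hence $\mathcal I(g^*\omega)=\mathcal I(\omega)$ for all $\omega$, and Lemma 3 gives (c).

**Proposition 6.** *The function $c_\omega$ is locally constant on $\{\omega\neq0\}$.*

*Proof.* Around a point where $\omega\ne0$, take a flow box and stretch its coordinates onto $\mathbb R^3$. In this chart the orbits are the vertical lines, and $\omega=a\,dx\wedge dy$ with $a$ nowhere zero. By (a), it suffices to show that $c_\omega$ has the same value on any two vertical lines $L_0,L_1$. After an affine change of $(x,y)$, we may assume that $L_j=\{x=j,\ y=0\}$.

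Choose $\rho\in C_c^\infty(\mathbb R^3)$ such that an integral curve $\gamma\subset\{y=0\}$ of $\partial_z+\rho\,\partial_x$ follows $L_0$ for $z\ll0$ and $L_1$ for $z\gg0$. Choose a radially nonincreasing bump function $\chi:\mathbb R^3\to[0,1]$ equal to $1$ on the support of $\rho$. Pick points $p_j\in\gamma\cap L_j$ outside the support of $\chi$.

For $0\le\varepsilon\le1$ define
$$\lambda_\varepsilon=1-(1-\varepsilon)\chi,\qquad g_\varepsilon(x,y,z)=(x,\lambda_\varepsilon y,z),$$
and extend $g_\varepsilon$ to $M$ by the identity. Since $y\,\partial_y\chi\le0$, we have $\partial_y(\lambda_\varepsilon y)\ge\varepsilon$. So for $\varepsilon>0$ the map $g_\varepsilon$ is a diffeomorphism isotopic to $g_1=\mathrm{id}$. The limit $g_0$ is not a diffeomorphism, but it is smooth.

Consider the exact forms
$$\omega_\varepsilon=g_\varepsilon^*\omega,\qquad\omega_\varepsilon'=\omega_\varepsilon+\varepsilon\,d(\rho\,a\,y\,dz).$$
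As $\varepsilon\to0$, both converge in $C^\infty$ to $\omega_0=g_0^*\omega$. This form equals $\omega$ near $p_0$ and $p_1$, so it does not vanish there.

At points of the plane $y=0$, the map $g_\varepsilon$ fixes the point and $d(\lambda_\varepsilon y)=\lambda_\varepsilon\,dy$. Also $\varepsilon\rho=\lambda_\varepsilon\rho$ everywhere. Hence, at points of this plane,
$$\omega'_\varepsilon=\lambda_\varepsilon a\,dx\wedge dy+\varepsilon\rho a\,dy\wedge dz=\lambda_\varepsilon a\,(dx-\rho\,dz)\wedge dy .$$
For $\varepsilon>0$ this is nonzero, with kernel spanned by $\partial_z+\rho\,\partial_x$. So $\gamma$ lies in an orbit of $\omega'_\varepsilon$. Properties (a) and (c) give, respectively,
$$c_{\omega'_\varepsilon}(p_0)=c_{\omega'_\varepsilon}(p_1)\qquad\text{and}\qquad c_{\omega_\varepsilon}(p_j)=c_\omega(p_j).$$
Letting $\varepsilon\to0$ and using (b), we conclude that
$$c_\omega(p_0)=c_{\omega_0}(p_0)=c_{\omega_0}(p_1)=c_\omega(p_1).\qquad∎$$

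## 5. End of the proof of Theorem 1

**The derivatives are proportional.** If $w$ has finitely many zeros, their complement is connected and dense. Proposition 6 then shows that $B(w)$ is a constant multiple of $w$.

Such fields are $C^\infty$-dense among smooth exact fields. To see this, choose smooth exact fields $u_1,\dots,u_J$ spanning every tangent space, for instance from forms $d(\rho\,x_i\,dx_j)$ with bump functions $\rho$ in finitely many charts. By Sard's theorem, $w+\sum s_iu_i$ is transverse to the zero section for almost every $s\in\mathbb R^J$.

Linear dependence is a closed condition, so $B(w)$ and $w$ are linearly dependent over $\mathbb R$ for every smooth exact $w$. Let $\langle d\alpha,d\alpha'\rangle=\int\alpha\wedge d\alpha'$ be the symmetric bilinear form of $\mathcal H$. By (1), for every $\omega\not\equiv0$ there is a constant $c_\omega$ such that
$$D\mathcal I_\omega(\eta)=c_\omega\langle\omega,\eta\rangle=\tfrac12c_\omega\,D\mathcal H_\omega(\eta)\qquad\text{for all smooth exact }\eta. \tag{4}$$

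**Equal helicity gives equal $\mathcal I$.** In an oriented chart with a bump function $\rho$, the form $\alpha=\rho\,(dz\pm x\,dy)$ satisfies
$$\alpha\wedge d\alpha=\pm\rho^2\,dx\wedge dy\wedge dz .$$
Using disjoint charts, we obtain arbitrarily many mutually $\langle\cdot,\cdot\rangle$-orthogonal exact forms with helicity of either sign.

Suppose $\mathcal H(\omega_1)=\mathcal H(\omega_2)=\ell$. There is a smooth exact $\eta$ with
$$\mathcal H(\eta)=\ell,\qquad\langle\eta,\omega_1\rangle=\langle\eta,\omega_2\rangle=0 .$$
If $\ell=0$, take $\eta=0$. Otherwise, solve the two linear equations in a 3-dimensional subspace on which $\ell\,\mathcal H$ is positive definite, and rescale.

The helicity equals $\ell$ along each path
$$(\cos t)\,\omega_j+(\sin t)\,\eta,\qquad0\le t\le\pi/2 .$$
Each path is either identically zero or nonzero for all $t<\pi/2$. By (4), $\mathcal I$ is constant along it. Hence $\mathcal I(\omega_1)=\mathcal I(\eta)=\mathcal I(\omega_2)$.

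**The function $f$.** Take orthogonal forms $\eta_\pm$ with $\mathcal H(\eta_\pm)=\pm1$, and define
$$f(t)=\mathcal I\Big(\tfrac{t+1}2\,\eta_++\tfrac{t-1}2\,\eta_-\Big).$$
Then $f$ is $C^1$, and the form in parentheses has helicity $t$. So $\mathcal I=f\circ\mathcal H$ on smooth exact fields.

Finally, smooth exact fields are dense in $\mathfrak X^1$, and in every $\mathfrak X^k$, by mollification. Explicitly, let $\Phi_s$ be the composition of the flows of the $u_i$ for times $s_i$, and average $\Phi_s^*\omega$ against a smooth approximate identity in $s$. The averages are exact and converge to $\omega$. They are smooth because $s\mapsto\Phi_s(x)$ is a submersion near $s=0$. By continuity, $\mathcal I=f\circ\mathcal H$ on all of $\mathfrak X^1$. ∎

## 6. Higher regularity: proof of Theorem 2

Let $2\le k\le\infty$. Now $B$ is continuous from $\mathfrak X^k$ to the space of $C^1$ fields. Continuity with respect to the $C^1$ norm was used only in the proof of Proposition 5; every other limit of fields was taken in $C^\infty$ or $C^k$. So it suffices to prove that $N(w):=w\times B(w)$ vanishes for every smooth exact $w$.

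**Step 1: $N(w)$ vanishes on periodic orbits.** Suppose that $n=N(w)$ is nonzero at a point of a periodic orbit $\Gamma$. By Lemma 3, it is nonzero on all of $\Gamma$. Fix $v$ as in Lemma 4. Since $\delta v\to0$ in $C^\infty$ as $\delta\to0$, we have $n\cdot\tilde n>0$ on $\Gamma$ for small $\delta>0$. By (3), the periodic function $\mu(w,b,\tilde b)$ is then strictly increasing, which is impossible.

**Step 2: invariant tori.** Let $Y$ be a smooth divergence-free field. As in [EPT], invariance under its flow gives
$$0=\int\iota_Y\omega\wedge\beta(\omega)=-\int Y\cdot N(w)\,\mu .$$
By the Hodge decomposition, $N(w)=\nabla F_w$. Normalized to have mean zero, $F_w\in C^2(M)$ depends continuously on $w$.

Call a connected component of a level set of $F_w$ in $\{N(w)\neq0\}$ a *leaf* of $w$. Leaves are embedded surfaces. The $C^1$ fields $w$ and $B(w)$ commute by Lemma 3. They therefore generate an $\mathbb R^2$-action, which preserves $F_w$ and the set $\{N(w)\ne0\}$ where they are independent. As in the Liouville–Arnold theorem, each leaf is an orbit of this action. So it is a plane, cylinder or torus on which $w$ is a nonzero constant field.

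On a plane or cylinder, every recurrent orbit of a constant field is periodic. Step 1 and Poincaré recurrence therefore give two conclusions.

* If $N(w)\not\equiv0$, some leaf is a torus.
* On every torus leaf, the flow is an irrational linear flow. Its time averages are thus averages with respect to the translation-invariant measure, which is Riemannian area divided by $|N(w)|$.

**Step 3: a flux contradiction.** Suppose $N(w)\not\equiv0$. A torus leaf has a neighbourhood $V\cong\mathbb T^2\times(-2,2)$, in $C^1$ coordinates, on which $F_w$ is a nonconstant affine function of the last coordinate. Put $W=\mathbb T^2\times[-1,1]$.

Let $\theta_1,\theta_2$ be smooth closed 1-forms on $V$ representing a basis of $H^1(V;\mathbb Z)$. Choose $\tau\in C_c^\infty(V)$ equal to $1$ near $\mathbb T^2\times\{1\}$ and to $0$ near $\mathbb T^2\times\{-1\}$. Define a smooth exact field $u$ on $M$ by
$$\iota_u\mu=d(\tau\theta_2)=d\tau\wedge\theta_2 ,$$
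and put $w_s=w+su$. Since $u=0$ near $\partial W$, the flow of $w_s$ preserves $W$.

Take $s_0>0$ small, and let $|s|\le s_0$ and $x\in W$. Then $F_{w_s}$ is $C^1$-close to $F_w$. By the implicit function theorem, the leaf of $w_s$ through $x$ is a graph over $\mathbb T^2$ in $V$, depending continuously on $(s,x)$ in the $C^1$ topology.

Let $R_i(s,x)$ be the time average of $\theta_i(w_s)$ along the $w_s$-orbit of $x$. By Step 2 applied to $w_s$, it is an average over the leaf, so it is continuous in $(s,x)$. Moreover, $(R_1,R_2)$ is the frequency vector of an irrational linear flow. Hence $R_1/R_2$ is a continuous function on the connected set $[-s_0,s_0]\times W$ that takes only irrational values. It is therefore a constant $\kappa$.

Put $\theta=\theta_1-\kappa\theta_2$. The function $\theta(w_s)$ has time average zero along every $w_s$-orbit in $W$. Since the flow preserves $W$ and $\mu$, we get $\int_W\theta(w_s)\,\mu=0$ for all $|s|\le s_0$. Taking the coefficient of $s$ and applying Stokes' theorem,
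$$0=\int_W\theta(u)\,\mu=\int_W\theta_1\wedge d\tau\wedge\theta_2=-\int_{\partial W}\tau\,\theta_1\wedge\theta_2=\pm1 .$$
This contradiction shows that $N(w)=0$. Sections 4 and 5 now prove Theorem 2. ∎
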